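\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\as}{as}
\def\RR{\mathbb{R}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\zu{\overline{z}}
\def\zl{\underline{z}}
\def\eps{\varepsilon}

\title{Optimal bounds on holes and islands in random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ consist of $n$ independent uniform points from a convex body in $\RR^d$. Balko, Scheucher, and Valtr proved that the expected numbers of $k$-islands and $k$-holes in $S$ have order $n^d$ for fixed $d$ and $k$.

We prove that the leading constants exist for all $d$ and $k$, which answers their question. The constants of the ball give optimal upper bounds, valid for every body and every $n\ge k$. In the plane, we compute all these constants. In every dimension, we find their growth in $k$: it is $\exp((c+o(1))k^{(d-1)/(d+1)})$ for islands and $(c'+o(1))^kk^{-2k/(d-1)}$ for holes. We also treat $k$ proportional to $n$, extend B\'ar\'any's planar limit theorem on the probability of convex position to all dimensions, and show that the largest hole in $S$ typically has $(\binom d2+o(1))\log n/\log\log n$ points.
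\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $S\subseteq\RR^d$ be finite and in general position. A \emph{$k$-island} in $S$ is a $k$-element subset $I$ with $\conv(I)\cap S=I$. If, in addition, $I$ is in convex position, then it is a \emph{$k$-hole}. Large planar sets always have $6$-holes~\cite{Ger,Nic}, but they need not have $7$-holes~\cite{Hor}. Random sets behave differently, as they have many holes of every fixed size.

We write $|A|$ for the volume of $A\subseteq\RR^d$. Throughout, $K\subseteq\RR^d$ is a convex body with $|K|=1$, and $S$ consists of $n$ independent uniform points from $K$. Let $EI^K_{d,k}(n)$ and $EH^K_{d,k}(n)$ be the expected numbers of $k$-islands and $k$-holes in $S$.

B\'ar\'any and F\"uredi~\cite{BF} proved $EH^K_{d,d+1}(n)=O(n^d)$, and Valtr~\cite{Val} proved $EH^K_{2,3}(n)\le2n(n-1)$. For every $k\ge d+1$, Balko, Scheucher, and Valtr~\cite{BSV1} obtained
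\begin{equation}\label{eq-old}
EI^K_{d,k}(n)\le 2^{d-1}(k-d)\left(2d^{2d-1}\binom{k}{\lfloor d/2\rfloor}\right)^{k-d-1}\frac{n(n-1)\cdots(n-k+2)}{(n-k+1)^{k-d-1}},
\end{equation}
and the same bound divided by $(k-d)!$ for holes. The coefficient of $n^d$ in~\eqref{eq-old} is $k^{(\lfloor d/2\rfloor+o(1))k}$. In~\cite{BSV2}, they showed that $n^d$ is the correct order for holes as well.

Less is known about the constants $\lim_n n^{-d}EH^K_{d,k}(n)$. Reitzner and Temesvari~\cite{RT} found this limit for $k=d+1$ and showed that ellipsoids maximize it. In the plane, the limit exists for every $k$, does not depend on $K$, and equals $10-2\pi^2/3$ for $k=4$~\cite{BSV2}. Its existence for general $d$ and $k$, and its planar values for $k\ge5$, were posed as open problems in~\cite{BSV2}. Concerning growing $k$, Balogh, Gonz\'alez-Aguilar, and Salazar~\cite{BGS} proved that the largest hole in a planar random set has expected size $\Theta(\log n/\log\log n)$.

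At the other end of the range, $EH^K_{d,n}(n)$ is the probability $p(n,K)$ that $S$ is in convex position. B\'ar\'any~\cite{Bar99} proved that $n^2p(n,K)^{1/n}$ converges in the plane. In higher dimensions, he showed that $n^{2/(d-1)}p(n,K)^{1/n}$ stays between two positive constants~\cite{Bar01}.

\section{Our results}

Let $B$ be the ball of volume $1$ centered at the origin. We put $n^{\underline d}=n(n-1)\cdots(n-d+1)$ and $\theta=\frac{d-1}{d+1}$. Logarithms are natural.

\subsection{The optimal constants}

Our first result replaces~\eqref{eq-old} by an inequality whose constant is best possible for all $d$ and $k$.

\begin{theorem}\label{thm-main}
Let $d\ge2$ and $k\ge d+1$. The limits
\[\iota^K_{d,k}=\lim_{n\to\infty}n^{-d}EI^K_{d,k}(n)\qquad\text{and}\qquad\eta^K_{d,k}=\lim_{n\to\infty}n^{-d}EH^K_{d,k}(n)\]
exist and are positive. For every $K$ and every $n\ge k$, we have
\[EI^K_{d,k}(n)\le\iota^B_{d,k}\cdot n^{\underline d}\qquad\text{and}\qquad EH^K_{d,k}(n)\le\eta^B_{d,k}\cdot n^{\underline d}.\]
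Moreover, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $\iota^K_{d,k}=\sum_{m=d+1}^k\binom{k-d-1}{m-d-1}\eta^K_{d,m}$.
\item The ratios $EI^K_{d,k}(n)/(\iota^K_{d,k}n^{\underline d})$ and $EH^K_{d,k}(n)/(\eta^K_{d,k}n^{\underline d})$ tend to $1$ as $k/n\to0$, uniformly in $k$ and $K$.
\item There is $c_d>0$ such that $\iota^K_{d,k}/\iota^B_{d,k}$ and $\eta^K_{d,k}/\eta^B_{d,k}$ lie in $[c_d,1]$ for all $k$ and $K$.
\end{enumerate}
\end{theorem}

The constant $\eta^K_{d,k}$ is given by the integral~\eqref{eq-eta} below. In the plane, we can evaluate it.

\begin{theorem}\label{thm-plane}
For every planar $K$ and every $k\ge3$,
\[\eta^K_{2,k}=[z^k]\,\frac{\cos\bigl(\pi\sqrt{1-8z}\bigr)}{16\pi^2}=\frac{(2\pi^2)^{k-1}}{8\,k!\,(k-1)!}\int_{-1}^1(1-t^2)^{k-1}\cos(\pi t)\,{\rm d}t.\]
\end{theorem}

For $k=3,4$, we recover the known values $2$ and $10-2\pi^2/3$. The next two are
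\[\eta^K_{2,5}=56-\frac{16\pi^2}{3}\approx3.362\qquad\text{and}\qquad\eta^K_{2,6}=336-\frac{112\pi^2}{3}+\frac{16\pi^4}{45}\approx2.169.\]
The first agrees with the experimental value $3.4$ in the arXiv version of~\cite{BSV2}. The second is smaller than the rough value $3$ reported there. Part~(a) of Theorem~\ref{thm-main} then gives all planar constants for islands, for example $\iota^K_{2,5}=78-20\pi^2/3$.

\subsection{Large islands and holes}

The \emph{affine surface area} of a convex body $C$ is $\as(C)=\int_{\partial C}\kappa^{1/(d+1)}{\rm d}\sigma$, where $\sigma$ is the surface measure and $\kappa$ is the Gauss curvature, which exists almost everywhere. We set $\as(C)=0$ if $|C|=0$. An affine map $g$ multiplies $\as$ by $|\det g|^\theta$, and the \emph{affine isoperimetric inequality} says that $\as(C)\le|C|^\theta\as(B)$; see~\cite[Section~10.5]{Sch}.

\begin{theorem}\label{thm-growth}
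For every $d\ge2$, there is $\beta_d\in(0,\infty)$ such that, with $\gamma_d=e^{-1}(e\theta\beta_d)^{1/\theta}$, every $K$ satisfies
\[\lim_{k\to\infty}k^{-\theta}\log\iota^K_{d,k}=\beta_d\as(B)\qquad\text{and}\qquad\lim_{k\to\infty}k^{2/(d-1)}\bigl(\eta^K_{d,k}\bigr)^{1/k}=\gamma_d\as(B)^{1/\theta}.\]
\end{theorem}

Thus the superexponential coefficient in~\eqref{eq-old} can be replaced by $\exp(O(k^\theta))$ for all $k\le n$. Theorems~\ref{thm-main} and~\ref{thm-growth} describe the range $k=o(n)$. For larger $k$, the shape of $K$ enters the exponent. For $t\le1$, let $\psi_\alpha(t)=\frac1\alpha\left(\frac{1-t}{1-\alpha}\right)^{(1-\alpha)/\alpha}$ if $0<\alpha<1$, and let $\psi_1(t)=1$.

\begin{theorem}\label{thm-linear}
Let $k=k(n)\le n$ satisfy $k/n\to\alpha$. With $C$ ranging over convex bodies in $K$,
\begin{align*}
\lim_{n\to\infty}n^{-\theta}\log EI^K_{d,k}(n)&=\beta_d\sup_{|C|=\alpha}\as(C)&&\text{if }0<\alpha<1,\\
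\lim_{n\to\infty}k^{2/(d-1)}EH^K_{d,k}(n)^{1/k}&=\gamma_d\sup_C\,\as(C)^{1/\theta}\psi_\alpha(|C|)&&\text{if }0<\alpha\le1.
\end{align*}
\end{theorem}

The proof also gives the following statement, where $A(K)=\sup_{C\subseteq K}\as(C)$.

\begin{corollary}\label{cor-convex}
We have $\lim_{n\to\infty}n^{2/(d-1)}p(n,K)^{1/n}=\gamma_dA(K)^{1/\theta}$. The expected number of all islands in $S$ is $\exp((\beta_dA(K)+o(1))n^\theta)$.
\end{corollary}

For $d=2$, this corollary is due to B\'ar\'any~\cite{Bar99}, and $\beta_2=3\cdot2^{-2/3}$. For $d\ge3$, it sharpens the estimates from~\cite{Bar01} and~\cite[Theorem~4]{BSV1}. Elvey Price and Park~\cite{EP} recently proved an analogous limit theorem for antichains in a cube.

Finally, we find the size of the largest hole. The constant is new also for $d=2$.

\begin{theorem}\label{thm-largest}
The size of the largest hole in $S$, divided by $\log n/\log\log n$, converges in probability to $\binom d2$.
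\end{theorem}

Two questions are left open. We have no closed form for $\beta_d$ if $d\ge3$, and for islands with $k/n\to1$ we prove only upper bounds.

\section{Proof of Theorem~\ref{thm-main}}

We describe a tuple of points by its affine shape and by an affine map that places this shape in $K$. For a fixed shape, the probability of forming an island depends only on the determinant of the map. We show that the density of this determinant is largest at $0$ and for $K=B$. The tool is Steiner symmetrization, whose use for random polytopes goes back to Blaschke and Groemer~\cite{Gro}.

Identify an affine map $g(x)=(\langle a_i,x\rangle+b_i)_{i=1}^d$ with a point of $\RR^{d(d+1)}$. For convex bodies $P$ and $L$, the set $G(P,L)=\{g\colon g(P)\subseteq L\}$ is compact and convex. Define $w=w(a_1,\dots,a_{d-1})\in\RR^d$ by $\det g=\langle a_d,w\rangle$. On the singular maps with $w\ne0$, consider the measure
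\[{\rm d}\nu=\|w\|^{-1}\,{\rm d}a_d\,{\rm d}a_1\cdots{\rm d}a_{d-1}\,{\rm d}b_1\cdots{\rm d}b_d,\]
where $a_d$ ranges over the hyperplane $w^\perp$. This measure is homogeneous of degree $d^2$. It is finite on bounded sets, because $\|w\|$ is the product over $i\le d-1$ of the distances from $a_i$ to the span of $a_1,\dots,a_{i-1}$, and each span has codimension at least $2$.

Let $g_t$ arise from such a singular map $g$ by adding $tw/\|w\|^2$ to $a_d$. Then $\det g_t=t$ and $\|g\|\le\|g_t\|$, and $(g,t)\mapsto g_t$ carries ${\rm d}\nu\,{\rm d}t$ to the Lebesgue measure. Hence
\[\phi(P,L,t)=\nu(\{g\colon g_t\in G(P,L)\})\]
is the density of the determinant on $G(P,L)$. Spaces of convex sets carry the Hausdorff metric.

\begin{lemma}\label{lem-phi}
The function $\phi$ is positive and continuous at every point $(P,L,0)$. The value $\phi(P,L,0)$ does not change if an affine map of determinant $1$ is applied to $P$ or to $L$. If $|L|=1$, then $\phi(P,L,t)\le\phi(P,B,0)$ for every $t$.
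\end{lemma}
\begin{proof}
After a translation, $0$ is an interior point of $L$. Then $G(P,L)$ is a neighborhood of the zero map, which gives positivity. We have $\nu(G(P,sL))=s^{d^2}\nu(G(P,L))$. Letting $s$ increase to $1$, we see that $\nu$-almost every $g$ satisfies either $g(P)\subseteq\operatorname{int}L$ or $g(P)\not\subseteq L$. Both conditions are stable under small changes of $g$, $P$, and $L$, and the sets $G(P,L)$ are locally uniformly bounded. Continuity follows by dominated convergence.

Consequently, $\phi(P,L,0)$ is the limit, as $t\downarrow0$, of the volume of $\{g\in G(P,L)\colon|\det g|\le t\}$ divided by $2t$. Composition on either side with an affine map of determinant $1$ preserves this volume. This proves the invariance.

Now fix the first $d-1$ coordinate functions of $g$. Let $R_t(L)$ be the convex set of pairs $(a_d,b_d)$ for which $g\in G(P,L)$ and $\langle a_d,w\rangle=t$. Then $\phi(P,L,t)$ is the integral of the $d$-dimensional volume of $R_t(L)$ with weight $\|w\|^{-1}$. Let $L^*$ be the Steiner symmetral of $L$ with respect to the hyperplane $x_d=0$. If $(u,y),(u,y')\in L$, then $(u,\frac{y-y'}2)\in L^*$. Therefore
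\[\tfrac12\bigl(R_t(L)-R_t(L)\bigr)\subseteq R_0(L^*),\]
and the Brunn--Minkowski inequality gives $\phi(P,L,t)\le\phi(P,L^*,0)$. By the invariance, no further Steiner symmetrization, in any direction, decreases the right side. Some sequence of such symmetrizations converges to $B$~\cite[Section~10.3]{Sch}, so continuity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\mathcal C$ be the compact family of convex bodies of volume $1$ contained in $dB$. By John's theorem, an affine map of determinant $1$ takes any body of volume $1$ into $\mathcal C$, so we assume $K\in\mathcal C$. By Lemma~\ref{lem-phi} and compactness, uniformly for $P,K\in\mathcal C$,
\begin{equation}\label{eq-uniform}
\phi(P,K,t)\le\phi(P,B,0)\le c_d^{-1}\phi(P,K,0)\qquad\text{and}\qquad\lim_{t\to0}\frac{\phi(P,K,t)}{\phi(P,K,0)}=1.
\end{equation}

For $m\ge d+1$, let $\mathcal X_m\subseteq K^m$ be the set of tuples $x$ in convex position, and let $V=V(x)$ be the volume of $\conv(x)$. Consider the tuples $y=(0,e_1,\dots,e_d,y_{d+2},\dots,y_m)$ in convex position in $\RR^d$. Let $P_y=V(y)^{-1/d}\conv(y)$ and ${\rm d}\mu_m=V(y)^{1-m}\,{\rm d}y_{d+2}\cdots{\rm d}y_m$; this is a point mass if $m=d+1$. Almost every $x\in\mathcal X_m$ is uniquely of the form $h(y)$ with $h$ affine, and the Jacobian is $|\det h|^{m-d-1}$. Writing $h(u)=g(V(y)^{-1/d}u)$, we have ${\rm d}h=V(y)^{-d}{\rm d}g$ and $V(x)=|\det g|=V(y)|\det h|$. Thus every measurable $f\ge0$ satisfies
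\begin{equation}\label{eq-decomp}
\int_{\mathcal X_m}f(V)\,{\rm d}x=\int\!\!\int_{-1}^1|t|^{m-d-1}f(|t|)\,\phi(P_y,K,t)\,{\rm d}t\,{\rm d}\mu_m(y).
\end{equation}
The inner integral does not change when we move $P_y$ into $\mathcal C$, so~\eqref{eq-uniform} can be applied to it.

The expected number of $k$-islands whose convex hull has exactly $m$ vertices is
\begin{equation}\label{eq-Emk}
E_{m,k}=\binom nm\binom{n-m}{k-m}\int_{\mathcal X_m}V^{k-m}(1-V)^{n-k}\,{\rm d}x.
\end{equation}
Let $T$ be a random variable on $[-1,1]$ with density proportional to $|t|^{k-d-1}(1-|t|)^{n-k}$. This function has integral $2(k-d-1)!(n-k)!/(n-d)!$, so~\eqref{eq-decomp} gives
\[E_{m,k}=n^{\underline d}\binom{k-d-1}{m-d-1}\frac{2(m-d-1)!}{m!}\int\mathbb E[\phi(P_y,K,T)]\,{\rm d}\mu_m(y).\]
We define
\begin{equation}\label{eq-eta}
\eta^K_{d,m}=\frac{2(m-d-1)!}{m!}\int\phi(P_y,K,0)\,{\rm d}\mu_m(y)>0.
\end{equation}
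Since $\mathbb E|T|=\frac{k-d}{n-d+1}\le\frac kn$, it follows from~\eqref{eq-uniform} that $\mathbb E[\phi(P_y,K,T)]/\phi(P_y,K,0)\to1$ uniformly as $k/n\to0$. In particular, $\eta^K_{d,m}$ is finite, and $E_{m,k}\sim\binom{k-d-1}{m-d-1}\eta^K_{d,m}n^{\underline d}$ uniformly in $m$, $k$, and $K$. The inequalities in~\eqref{eq-uniform} give $E_{m,k}\le\binom{k-d-1}{m-d-1}\eta^B_{d,m}n^{\underline d}$ for all $n\ge k$, and $c_d\eta^B_{d,m}\le\eta^K_{d,m}\le\eta^B_{d,m}$. All claims now follow from $EH^K_{d,k}(n)=E_{k,k}$ and $EI^K_{d,k}(n)=\sum_{m=d+1}^kE_{m,k}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-plane}}

As in~\cite{Val,BSV2}, we begin by fixing two extreme vertices of a hole. The hole then splits into two chains, whose generating function we compute.

Let $j=k-2$. Consider the $j$-tuples in $(0,1)\times\RR$ that are in convex position together with $(0,0)$ and $(1,0)$, and let $V$ be the area of the resulting $k$-gon. By vertical scaling, the tuples with $V\le t$ have measure $Wt^j$ for some $W$. Their second coordinates lie in $[-2t,2t]$, so $W<\infty$.

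Condition on two points of $S$, lying in the interior of $K$. Send them to $(0,0)$ and $(1,0)$ by an affine map that preserves areas and vertical lines. For some $t_0>0$, all tuples with $V\le t_0$ lie in the image of $K$. So the expected number of $k$-holes having these two points as their leftmost and rightmost vertices lies between the values of
\[\binom{n-2}{j}\int_0^\tau Wjt^{j-1}(1-t)^{n-k}\,{\rm d}t\]
at $\tau=t_0$ and at $\tau=1$. The latter equals $W$ and the former tends to $W$. Dominated convergence gives $\eta^K_{2,k}=W/2$.

We have $W=\frac1{j!}\int e^{-V}$, with the integral taken over all the tuples. Separating the points above and below the horizontal axis, we get $W=\sum_{m=0}^ju_mu_{j-m}$, where $u_0=1$ and
\[u_m=\int\exp\left(-\int_0^1\varphi\right){\rm d}x_1\,{\rm d}y_1\cdots{\rm d}x_m\,{\rm d}y_m.\]
Here $0<x_1<\dots<x_m<1$, and the piecewise linear function $\varphi$ with $\varphi(0)=\varphi(1)=0$ and $\varphi(x_i)=y_i$ is required to be concave.

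If the slope of $\varphi$ drops by $s_i\ge0$ at $x_i$, then $\varphi(x)=\sum_is_i\Gamma(x,x_i)$, where $\Gamma(x,x')=\min\{x,x'\}-xx'$. Hence $\int_0^1\varphi=\sum_is_ix_i(1-x_i)/2$. The map $(s_i)\mapsto(y_i)$ has determinant $\det(\Gamma(x_i,x_l))=x_1(x_2-x_1)\cdots(x_m-x_{m-1})(1-x_m)$. Integrating over the $s_i$, we obtain
\[u_m=\int_{0<x_1<\dots<x_m<1}x_1(x_2-x_1)\cdots(1-x_m)\prod_{i=1}^m\frac{2\,{\rm d}x_i}{x_i(1-x_i)}.\]
In other words, $u_m=f_m(1)$, where $f_0(x)=x$ and $f_m(x)=\int_0^x(x-t)\frac{2f_{m-1}(t)}{t(1-t)}\,{\rm d}t$.

Each $f_m$ is a power series with nonnegative coefficients. Fix $z\in(0,1/8)$ and write $\sum_mz^mf_m(x)=\sum_{i\ge1}a_ix^i$. The recursion says that $a_1=1$ and $a_{i+1}=\frac{2z}{i(i+1)}(a_1+\dots+a_i)$. With $\xi=(\sqrt{1-8z}-1)/2$, Euler's product for the sine now gives
\[\sum_{m\ge0}u_mz^m=\prod_{i\ge1}\left(1+\frac{2z}{i(i+1)}\right)=\prod_{i\ge1}\frac{(i-\xi)(i+1+\xi)}{i(i+1)}=\frac{\sin\pi\xi}{\pi\xi(1+\xi)}=\frac{\cos(\frac\pi2\sqrt{1-8z})}{2\pi z}.\]
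Put $\eta_1=0$, $\eta_2=1/2$, and $\eta_k=\eta^K_{2,k}$ for $k\ge3$. Then
\[\sum_{k\ge1}\eta_kz^k=\frac{z^2}2\Bigl(\sum_{m\ge0}u_mz^m\Bigr)^2=\frac{1+\cos(\pi\sqrt{1-8z})}{16\pi^2},\]
which is the first formula.

The function $F=\cos(\pi\sqrt{1-8z})$ satisfies $(1-8z)F''-4F'+16\pi^2F=0$. Therefore
\[(k+1)(k+2)\eta_{k+2}=4(k+1)(2k+1)\eta_{k+1}-16\pi^2\eta_k\qquad(k\ge1).\]
Let $J_l=\int_{-1}^1(1-t^2)^l\cos(\pi t)\,{\rm d}t$. Integration by parts gives $J_0=0$, $J_1=4/\pi^2$, and $\pi^2J_l=2l(2l-1)J_{l-1}-4l(l-1)J_{l-2}$ for $l\ge2$. So the numbers $(2\pi^2)^{k-1}J_{k-1}/(8\,k!(k-1)!)$ have the same recurrence and initial values as $\eta_k$. This proves the second formula.\qed

\section{Proofs of Theorems~\ref{thm-growth} and~\ref{thm-linear} and Corollary~\ref{cor-convex}}

The main step is Proposition~\ref{prop-local}, which measures the sets in convex position whose convex hull is close to a given body. We first solve this problem near a paraboloid, where small solutions can be glued into large ones. This defines $\beta_d$. We then approximate the boundary of a general body by pieces of paraboloids, a device familiar from the study of random polytopes~\cite{Schu}.

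For a family $\F$ of finite subsets of $\RR^d$, let $\omega_m(\F)$ be the Lebesgue measure of the set of $m$-tuples that form a member of $\F$. Here $\omega_0(\F)$ is $1$ if $\emptyset\in\F$ and $0$ otherwise. Let
\[Z_\lambda(\F)=\sum_{m\ge0}\omega_m(\F)\frac{\lambda^m}{m!},\]
and let $\zl(\F)$ and $\zu(\F)$ be the lower and upper limits of $\lambda^{-\theta}\log Z_\lambda(\F)$ as $\lambda\to\infty$. Let $\F(C)$ be the family of all finite subsets of $C$ in convex position. We need the upper bound from B\'ar\'any's theorem, in the following equivalent form.

\begin{theorem}[\cite{Bar01}]\label{thm-barany}
There is $c=c(d)$ such that $p(m,K)\le c^m/(m!)^{2/(d-1)}$ for all $K$ and $m\ge0$.
\end{theorem}

We use three properties of $Z_\lambda$.
\begin{enumerate}[label=(Z\arabic*)]
\item $Z_\lambda(g(\F))=Z_{\lambda|\det g|}(\F)$ for every invertible affine map $g$.
\item If $\F$ consists of all disjoint unions $X_1\cup\dots\cup X_r$ with $X_i\in\F_i$, then $Z_\lambda(\F)\le\prod_iZ_\lambda(\F_i)$. Equality holds if members of different families $\F_i$ are always disjoint.
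\item $\log Z_\lambda(\F(C))\le(c\lambda|C|)^\theta/\theta$ for every convex body $C$.
\end{enumerate}
The first two follow from the definition. The third follows from Theorem~\ref{thm-barany}, since $1+\frac2{d-1}=\frac1\theta$ and $\sum_ms^m/(m!)^{1/\theta}\le(\sum_ms^{\theta m}/m!)^{1/\theta}$.

\subsection{The paraboloid}

Write points of $\RR^d$ as $(u,y)\in\RR^{d-1}\times\RR$. Let $q(u)=\|u\|^2/2$ and $Q=[-1,1]^{d-1}$. For $h>0$, let $\M(h)$ be the family of finite sets $X\subseteq\{(u,y)\colon u\in Q,\ y\ge q(u)\}$ in which each point has a \emph{witness}. This is an affine function $\ell$, with $\ell\le q+h$ on $\RR^{d-1}$, whose graph passes through that point and strictly below all other points of $X$. The family $\M(h)$ is closed under taking subsets, and its members are in convex position.

If $\ell\le q+h$ is affine, then $\{\ell\ge q\}$ is empty or a ball of radius at most $\sqrt{2h}$. Hence
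\begin{equation}\label{eq-range}
\ell(u)\ge q(u)\ \text{ and }\ \|v-u\|\ge3\sqrt h\qquad\text{imply}\qquad\ell(v)<q(v).
\end{equation}
We define $\beta=\beta_d=2^{1-d}\lim_{h\to0}\zu(\M(h))$. The limit exists by monotonicity and is finite by (Z3).

\begin{lemma}\label{lem-model}
We have $\zl(\M(h))\ge2^{d-1}\beta>0$ for every $h>0$.
\end{lemma}
\begin{proof}
Fix $h',\lambda'>0$. For large $\lambda$, let $r=(\lambda'/\lambda)^{1/(d+1)}$. The cube $Q$ contains $N=\lfloor1/(r+2r\sqrt{h'})\rfloor^{d-1}$ cubes $a+rQ$ at mutual distances at least $4r\sqrt{h'}$. The affine map
\[(u,y)\mapsto(a+ru,\ q(a)+r\langle a,u\rangle+r^2y)\]
has determinant $r^{d+1}$ and multiplies $y-q(u)$ by $r^2$. For each cube, take the image of an arbitrary member of $\M(h')$. By~\eqref{eq-range}, the images of the witnesses remain witnesses in the union. So the union belongs to $\M(r^2h')\subseteq\M(h)$. Now (Z1) and (Z2) give $Z_\lambda(\M(h))\ge Z_{\lambda'}(\M(h'))^N$, and thus
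\[\zl(\M(h))\ge(1+2\sqrt{h'})^{1-d}(\lambda')^{-\theta}\log Z_{\lambda'}(\M(h')).\]
The right side does not depend on $h$. It is positive, as the empty set and the singletons already contribute more than $1$ to $Z_{\lambda'}$. Hence $\beta>0$. To finish, take the upper limit as $\lambda'\to\infty$ and then let $h'\to0$.
\end{proof}

\subsection{General convex bodies}

Fix a convex body $C$ and $\delta\in(0,1/100)$. In this subsection, implied constants depend only on $C$. A \emph{chart} is an invertible affine map $g$ such that
\[g^{-1}(C)\cap(2Q\times[-3d,3d])=\{(u,y)\colon u\in2Q,\ f(u)\le y\le3d\}\]
for a convex function $f$ with $0\le f\le q+\delta$. The chart is \emph{curved} if also $f\ge q-\delta$. Its \emph{patch} $\Pi_g\subseteq\partial C$ is the image under $g$ of the graph of $f$ over $Q$, and its \emph{box} is $g(Q\times[-1,d])$.

\begin{lemma}\label{lem-charts}
For every finite $E\subseteq\partial C$, there are finitely many charts whose patches are pairwise disjoint, avoid $E$, and cover $\partial C$ up to measure $\delta$, and which satisfy
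\[2^{d-1}\sum_{g\text{ curved}}|\det g|^\theta=\as(C)+O(\delta)\qquad\text{and}\qquad\sum_{g\text{ not curved}}|\det g|^\theta=O(\delta).\]
\end{lemma}
\begin{proof}
By Alexandrov's theorem, near almost every $x\in\partial C$ the boundary is the graph of a function $\frac12\langle Hv,v\rangle+o(\|v\|^2)$ over the tangent hyperplane, with $\det H=\kappa(x)$. We may also assume that $x\notin E$ and that $x$ is a Lebesgue point of $\kappa^{1/(d+1)}$.

Choose a linear isomorphism $L$ from $\RR^{d-1}$ to the tangent space as follows. If $\kappa(x)>0$, we require $\langle HLu,Lu\rangle=\|u\|^2$, so that $|\det L|^{\theta-1}=\kappa(x)^{1/(d+1)}$. If $\kappa(x)=0$, we require $\langle HLu,Lu\rangle\le\|u\|^2$ and $|\det L|^{\theta-1}<\delta$, which is achieved by stretching along the kernel of $H$.

Let $\mathbf n$ be the inner unit normal at $x$. For all small $r$, the map $g(u,y)=x+rLu+r^2y\mathbf n$ is a chart whose patch avoids $E$, and it is curved if $\kappa(x)>0$. As $r\to0$, we have $\sigma(\Pi_g)\sim(2r)^{d-1}|\det L|$, and so $2^{d-1}|\det g|^\theta/\sigma(\Pi_g)\to|\det L|^{\theta-1}$. Thus, for small $r$, the numbers
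\[2^{d-1}|\det g|^\theta\qquad\text{and}\qquad\int_{\Pi_g}\kappa^{1/(d+1)}\,{\rm d}\sigma\]
differ by at most $\delta\sigma(\Pi_g)$, and both are at most $\delta\sigma(\Pi_g)$ if $\kappa(x)=0$.

These patches are closed and shrink to $x$ regularly, that is, $\sigma(\Pi_g)\ge c_x\operatorname{diam}(\Pi_g)^{d-1}$ with $c_x>0$. The Vitali covering theorem~\cite[Chapter~IV]{Saks}, applied in local bi-Lipschitz coordinates, gives countably many disjoint patches that cover almost all of $\partial C$. A large enough finite subfamily has the required properties.
\end{proof}

The next lemma handles the uncovered part.

\begin{lemma}\label{lem-rest}
Every compact $R\subseteq\partial C$ with $\sigma(R)\le\delta$ is covered by the interiors of finitely many convex bodies $D_a$ with $\sum_a|D_a|^\theta=O(\delta^{1-\theta})$.
\end{lemma}
\begin{proof}
Cover $\partial C$ by $O(1)$ pieces, each of which is, in suitable orthonormal coordinates, the graph over a closed cube of a function $f$ that is convex and Lipschitz on a larger cube. It suffices to treat $R$ contained in one piece. Its projection $R'$ is compact and has measure at most $\delta$. So, for small $r$, there are at most $2\delta r^{1-d}$ points $a\in r\mathbb Z^{d-1}$ such that $a+\frac r2Q$ meets $R'$. For each of them, let $\ell_a$ be an affine function supporting $f$ at $a$, and let
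\[h_a=\sum_{i=1}^{d-1}\bigl(f(a+dre_i)-2f(a)+f(a-dre_i)\bigr).\]
Then $0\le f-\ell_a\le h_a$ at the points $a\pm dre_i$. The same holds on their convex hull, which contains $a+rQ$. Hence the interiors of the bodies $D_a=\{(u,y)\colon u\in a+rQ,\ |y-\ell_a(u)|\le h_a+r^2\}$ cover~$R$.

The second differences in direction $e_i$ are nonnegative, and along each of the $O(r^{2-d})$ grid lines in this direction their sum telescopes to $O(r)$. Thus $\sum_ah_a=O(r^{3-d})$ and $\sum_a|D_a|=O(r^2)$. By H\"older's inequality, $\sum_a|D_a|^\theta\le(2\delta r^{1-d})^{1-\theta}\cdot O(r^{2\theta})=O(\delta^{1-\theta})$.
\end{proof}

Let $\F(C,\eps)$ be the family of nonempty finite sets in convex position whose convex hull is at Hausdorff distance less than $\eps$ from $C$.

\begin{proposition}\label{prop-local}
Every nonempty compact convex set $C$ satisfies $\lim_{\eps\to0}\zu(\F(C,\eps))\le\beta\as(C)$. If $C$ is a convex body, then $\zl(\F(C)\cap\F(C,\eps))\ge\beta\as(C)$ for every $\eps>0$.
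\end{proposition}
\begin{proof}
\emph{The upper bound.} If $|C|=0$, apply (Z3) to the $\eps$-neighborhood of $C$. Otherwise, take the charts from Lemma~\ref{lem-charts}, and apply Lemma~\ref{lem-rest} to the part of $\partial C$ outside the interiors of their boxes. Let $\eps$ be small and let $X\in\F(C,\eps)$. The points of $X$ are within distance $\eps$ of $\partial C$, so the boxes and the bodies $D_a$ cover $X$.

We work in the coordinates of a curved chart. As $\eps$ is small, $X$ avoids the set $\{u\in Q,\ -1\le y\le q(u)-2\delta\}$, and $\conv(X)$ contains the set $\{u\in\frac32Q,\ q(u)+2\delta\le y\le2d\}$ in its interior. So every point $(u,y)\in X$ in the box satisfies $|y-q(u)|<2\delta$. Take a supporting hyperplane that meets $\conv(X)$ only in $(u,y)$. There is an interior point of $\conv(X)$ directly above $(u,y)$, so this hyperplane is the graph of an affine function $\ell$ lying below $\conv(X)$.

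We have $q-\ell\ge-2\delta$ on $\frac32Q$ and $(q-\ell)(u)\le2\delta$. The minimum of $q-\ell$ is attained within distance $1/2$ of $u$. Otherwise a step of length $1/2$ from $u$ towards it would decrease $q-\ell$ by at least $1/8>4\delta$. Hence $\ell\le q+2\delta$ on all of $\RR^{d-1}$. This shows that the part of $X$ in the box, moved up by $2\delta$, belongs to $\M(4\delta)$.

Assign each point of $X$ to one covering set, and use (Z3) for the remaining boxes and for the bodies $D_a$. By (Z1) and (Z2),
\[\zu(\F(C,\eps))\le\zu(\M(4\delta))\sum_{g\text{ curved}}|\det g|^\theta+O(\delta^{1-\theta}).\]
The right side tends to $\beta\as(C)$ as $\delta\to0$.

\emph{The lower bound.} By Straszewicz's theorem, there is a finite set $E$ of exposed points of $C$ with $\conv(E)$ at distance less than $\eps/2$ from $C$. Take the charts from Lemma~\ref{lem-charts}. For each $x\in E$, choose a closed halfspace $H^x$ with $x$ in its interior, so that the caps $C\cap H^x$ have diameter less than $\eps/2$ and are disjoint from each other and from the patches.

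Let $s=1-6\sqrt\delta$. For a curved chart $g$, let $\M_g$ be the image of $\M(\delta)$ under $(u,y)\mapsto g(su,s^2y+\delta)$. In the coordinates of the chart, a point $p=(u,y)$ of a member of $\M_g$ satisfies $u\in sQ$ and $y\ge q(u)+\delta$, and the image $\ell$ of its witness satisfies $\ell\le q+2\delta$. In particular, $p\in C$. Let $H_p$ be the closed halfspace below the graph of $\ell$. By~\eqref{eq-range}, applied to $\ell+\delta$ with $h=3\delta$, we have $\ell<q-\delta\le f$ on $\partial Q$. So the convex set $C\cap H_p$ lies over the interior of $Q$, between the graphs of $f$ and $q+2\delta$. Therefore $H_p\cap\partial C\subseteq\Pi_g$.

Form a set $X\subseteq C$ by taking one member of each $\M_g$ and one point $p$ from each cap $C\cap H^x$. For the latter points, put $H_p=H^x$. If $p$ and $p'$ come from different charts or caps, then $H_p\cap H_{p'}$ avoids $\partial C$. Since $d\ge2$, this convex set is empty or unbounded, so it avoids $C$. Consequently, different charts and caps never supply the same point, and $H_p\cap X=\{p\}$ for every $p\in X$. Thus $X$ is in convex position, and the points in the caps ensure that $X\in\F(C,\eps)$. By (Z1), (Z2), and Lemma~\ref{lem-model},
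\[\zl(\F(C)\cap\F(C,\eps))\ge2^{d-1}\beta s^{d-1}\sum_{g\text{ curved}}|\det g|^\theta.\]
Again, the right side tends to $\beta\as(C)$ as $\delta\to0$.
\end{proof}

\subsection{Counting islands and holes}

The nonempty compact convex subsets of $K$ form a compact space, on which the volume is continuous. Let $\mathcal D$ be a closed subset of this space and let $\delta>0$. By Proposition~\ref{prop-local}, we can cover $\mathcal D$ by finitely many open balls, with centers $C_i\in\mathcal D$ and radii $\eps_i$, such that
\begin{equation}\label{eq-cover}
\zu(\F(C_i,\eps_i))\le\beta(\as(C_i)+\delta)
\end{equation}
and all sets in the $i$th ball have volume at least $|C_i|-\delta$. Taking the whole space for $\mathcal D$ and using also the lower bound in Proposition~\ref{prop-local}, we get
\begin{equation}\label{eq-total}
\log Z_\lambda(\F(K))\sim\beta A(K)\lambda^\theta.
\end{equation}

We make two more observations. First, $\omega_k(\F)\le k!\,\lambda^{-k}Z_\lambda(\F)$. For $b>0$, the choice $\lambda^\theta=k/(\theta\beta b)$ shows that
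\begin{equation}\label{eq-coeff}
\zu(\F)\le\beta b\qquad\text{implies}\qquad\limsup_{k\to\infty}k^{2/(d-1)}\omega_k(\F)^{1/k}\le\gamma_db^{1/\theta}.
\end{equation}
Second, by Theorem~\ref{thm-barany}, there is an integer $M=O(n^\theta)$ such that $p(m,K)n^m/m!\le2^{-m}$ for all $m>M$. So the terms with $m>M$ contribute at most $1$ to $Z_\lambda(\F(K))$ whenever $\lambda\le n$.

\begin{proof}[Proof of Corollary~\ref{cor-convex}]
As noted in~\cite{BSV1}, islands correspond bijectively to subsets in convex position. Their expected number $\sum_{m\ge1}\binom nmp(m,K)$ thus lies between $Z_{n-M}(\F(K))-2$ and $Z_n(\F(K))$. The second claim follows from~\eqref{eq-total}.

Let $b=\beta A(K)$, $\rho=(\theta b)^{1/\theta}$, and $r_m=p(m,K)(m!)^{2/(d-1)}$. The first claim says that $r_k^{1/k}\to\rho$. The upper bound follows from~\eqref{eq-total} and~\eqref{eq-coeff}.

For the lower bound, fix a small $\delta>0$ and define $\lambda$ by $\theta b\lambda^\theta=(1+\delta)k$. Let $N$ be a random variable with $\Pr[N=m]$ proportional to $r_m\lambda^m/(m!)^{1/\theta}$, the $m$th term of $Z_\lambda(\F(K))$. For fixed $s>0$, we have $\log\mathbb E[s^N]=(s^\theta-1+o(1))(1+\delta)k/\theta$ by~\eqref{eq-total}. Markov's inequality, with $s$ slightly above and slightly below $1$, shows that $k\le N\le(1+2\delta)k$ with probability tending to $1$. So some $m$ in this interval satisfies $r_m\lambda^m/(m!)^{1/\theta}\ge\exp(b\lambda^\theta-o(k))$. Using $m!\ge(m/e)^m$, we get $r_m\ge\rho^ke^{-O(\delta k)}$ for large $k$.

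Subsets of a set in convex position are in convex position, so $p(m,K)\le p(k,K)\,p(m-k,K)$. By Theorem~\ref{thm-barany},
\[r_m\le r_k\,c^{m-k}\binom mk^{2/(d-1)}\le r_k\,e^{O(\delta\log(1/\delta)k)}.\]
Letting $k\to\infty$ and then $\delta\to0$ gives $\liminf r_k^{1/k}\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
\emph{Holes.} We have $EH^K_{d,k}(n)=\binom nk\int_{\mathcal X_k}(1-V)^{n-k}{\rm d}x$, and $\bigl(\binom nk(1-t)^{n-k}\bigr)^{1/k}\to\psi_\alpha(t)$ for $t<1$. Cover the whole space as in~\eqref{eq-cover}. By~\eqref{eq-coeff},
\[\limsup_{n\to\infty}k^{2/(d-1)}EH^K_{d,k}(n)^{1/k}\le\gamma_d\max_i\,(\as(C_i)+\delta)^{1/\theta}\psi_\alpha(|C_i|-\delta),\]
and we let $\delta\to0$. Conversely, if $C\subseteq K$ is a convex body with $|C|<1$, then $EH^K_{d,k}(n)\ge\binom nk(1-|C|)^{n-k}\omega_k(\F(C))$. By Corollary~\ref{cor-convex} and scaling, $k^{2/(d-1)}\omega_k(\F(C))^{1/k}$ tends to $\gamma_dA(C)^{1/\theta}\ge\gamma_d\as(C)^{1/\theta}$. The body $C=K$ is approximated by its smaller homothetic copies.

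\emph{Islands, the upper bound.} By~\eqref{eq-Emk},
\[EI^K_{d,k}(n)=\sum_{m=d+1}^k\binom nm\int_{\mathcal X_m}\Pr[\operatorname{Bin}(n-m,V)=k-m]\,{\rm d}x.\]
Cover $\mathcal D=\{C\subseteq K\colon|C|=\alpha\}$ as in~\eqref{eq-cover}. By compactness, there is $\tau>0$ such that the balls cover all compact convex subsets of $K$ with volume in $[\alpha-\tau,\alpha+\tau]$. If $V$ is outside this interval, $m\le M$, and $n$ is large, then the probability above is at most $e^{-\tau^2n}$ by Hoeffding's inequality. Hence
\[EI^K_{d,k}(n)\le\sum_iZ_n(\F(C_i,\eps_i))+e^{-\tau^2n}Z_n(\F(K))+1.\]
The middle term tends to $0$ by (Z3), and the bound follows from~\eqref{eq-cover}.

\emph{Islands, the lower bound.} First let $C\subseteq K$ satisfy $|C|>\alpha'>\alpha$, and assume $0\in C$. Let $\mathcal G=\F(C)\cap\F(C,\eps)$, with $\eps$ so small that $\alpha'\le V\le|C|$ on $\mathcal G$. With $b(t)=\binom nkt^k(1-t)^{n-k}$, equation~\eqref{eq-Emk} reads $E_{m,k}=\binom km\int_{\mathcal X_m}V^{-m}b(V)\,{\rm d}x$. Restricting the integral to the $m$-tuples from $s^{1/d}\mathcal G$, where $0<s\le1$, we get
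\[E_{m,k}\ge\binom km\int_{\mathcal G}V^{-m}b(sV)\,{\rm d}x.\]
We average over $s$. The probability density $(n+1)b$ concentrates at $\alpha$, so $\int_0^1b(sV)\,{\rm d}s\ge\int_0^{\alpha'}b(t)\,{\rm d}t\ge\frac1{2(n+1)}$ for large $n$. We sum over $m\le M$, using $\binom km\ge(k-M)^m/m!$, and obtain
\[EI^K_{d,k}(n)\ge\frac{Z_\lambda(\mathcal G)-1}{2(n+1)},\qquad\text{where }\lambda=\frac{k-M}{|C|}\le n.\]
Proposition~\ref{prop-local} gives $\liminf n^{-\theta}\log EI^K_{d,k}(n)\ge\beta\as(C)(\alpha/|C|)^\theta$.

If $|C|=\alpha$, we apply this to $C_j=\conv(C\cup\{p_j\})$, where the points $p_j\in K\setminus C$ converge to some $p\in C$. At a boundary point $x\ne p$ of $C$ with $\kappa(x)>0$, the unique supporting hyperplane meets $C$ only in $x$. So $C_j$ and $C$ coincide near $x$ for all large $j$. Fatou's lemma gives $\liminf\as(C_j)\ge\as(C)$, while $|C_j|\to\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
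By part~(c) of Theorem~\ref{thm-main}, we may assume $K=B$. By part~(b), there is an integer $j=j(d)\ge2$ such that, for $n=jk$, the two expectations are within a factor of $2$ of $\iota^B_{d,k}n^{\underline d}$ and $\eta^B_{d,k}n^{\underline d}$. We apply Theorem~\ref{thm-linear} with $\alpha=1/j$. By the affine isoperimetric inequality, both suprema are attained by balls. The first equals $\alpha^\theta\as(B)$. The second equals $\as(B)^{1/\theta}$, because $t\psi_\alpha(t)$ has maximum $1$, attained at $t=\alpha$. The factor $n^{\underline d}$ is polynomial in $k$ and does not affect the limits.
\end{proof}

\section{Proof of Theorem~\ref{thm-largest}}

Fix $b>0$ and let $k=\lceil b\log n/\log\log n\rceil$, so that $k^k=n^{b+o(1)}$. By Theorems~\ref{thm-main} and~\ref{thm-growth}, $EH^K_{d,k}(n)\le n^{d-2b/(d-1)+o(1)}$, which tends to $0$ if $b>\binom d2$. Since subsets of holes are holes, this proves the upper bound.

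Now let $b<\binom d2$, and choose $\delta>0$ with $d(1-\delta)>2b/(d-1)$. We apply the second moment method to a family of thin slabs. Peres and Yang~\cite{PY} use such slabs to find empty convex sets of large volume.

Let $j=\lceil k^{1/(d-1)}\rceil$. Choose cubes $Q_1,\dots,Q_k\subseteq Q$ of side $1/j$ at mutual distances at least $1/j$. The \emph{cells} $\{(u,y)\colon u\in Q_i,\ 0\le y-q(u)\le1/(9j^2)\}$ lie in $D=Q\times[0,d]$. Any $k$ points, one from each cell, are in convex position. Indeed, by~\eqref{eq-range}, vertical translates of the tangent hyperplanes of $q$ serve as witnesses.

We may assume $[-a,a]^d\subseteq K$ for some $a>0$. For each $(v,t)\in n^{\delta-1}(\mathbb Z^{d-1}\times\mathbb Z)$ of $\ell_1$-norm at most $1/2$, consider the image of $D$ and of its cells under
\[(u,y)\mapsto a\cdot(u,\ \langle v,u\rangle+t+ky/n).\]
For large $n$, we obtain $\Theta(n^{d(1-\delta)})$ \emph{slabs} contained in $K$. Each slab has volume $\Lambda/n$ with $\Lambda=\Theta(k)$, and each cell has volume $\mu/n$ with $\mu=\Theta(k^{-2/(d-1)})$. Distinct slabs with the same $v$ are disjoint, and slabs with different $v$ meet only over a strip of width $O(kn^{-\delta})$. So any two slabs intersect in volume at most $\xi/n$, where $\xi=O(k^2n^{-\delta})$.

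Call a slab \emph{good} if it contains exactly $k$ points of $S$, one in each cell. These points then form a $k$-hole. A slab is good with probability
\[P=n^{\underline k}(\mu/n)^k(1-\Lambda/n)^{n-k}\sim\mu^ke^{-\Lambda}=n^{-2b/(d-1)+o(1)}.\]
By the choice of $\delta$, the expected number of good slabs tends to infinity.

Suppose that two slabs are good and share exactly $i$ points of $S$. There are at most $k^{2i}$ choices for the pairs of cells containing the shared points. Hence two given slabs are both good with probability at most
\[\sum_{i=0}^kk^{2i}\xi^i\mu^{2k-2i}\left(1-\frac{2\Lambda-\xi}{n}\right)^{n-2k}=(1+o(1))P^2,\]
since $\xi\to0$ and $k^2\xi/\mu^2\to0$. By Chebyshev's inequality, a good slab exists with probability tending to $1$.\qed

\begin{thebibliography}{99}
\small
\bibitem{BSV1} M. Balko, M. Scheucher, and P. Valtr. Holes and islands in random point sets. \emph{Random Structures Algorithms} 60 (2022), 308--326. arXiv:2003.00909.
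\bibitem{BSV2} M. Balko, M. Scheucher, and P. Valtr. Tight bounds on the expected number of holes in random point sets. \emph{Random Structures Algorithms} 62 (2023), 29--51. arXiv:2111.12533.
\bibitem{BGS} J. Balogh, H. Gonz\'alez-Aguilar, and G. Salazar. Large convex holes in random point sets. \emph{Comput. Geom.} 46 (2013), 725--733.
\bibitem{Bar99} I. B\'ar\'any. Sylvester's question: the probability that $n$ points are in convex position. \emph{Ann. Probab.} 27 (1999), 2020--2034.
\bibitem{Bar01} I. B\'ar\'any. A note on Sylvester's four-point problem. \emph{Studia Sci. Math. Hungar.} 38 (2001), 73--77.
\bibitem{BF} I. B\'ar\'any and Z. F\"uredi. Empty simplices in Euclidean space. \emph{Canad. Math. Bull.} 30 (1987), 436--445.
\bibitem{EP} A. Elvey Price and M. Park. The limit shape of uniform random antichains in $[0,1]^d$. arXiv:2611.30371.
\bibitem{Ger} T. Gerken. Empty convex hexagons in planar point sets. \emph{Discrete Comput. Geom.} 39 (2008), 239--272.
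\bibitem{Gro} H. Groemer. On the mean value of the volume of a random polytope in a convex set. \emph{Arch. Math.} 25 (1974), 86--90.
\bibitem{Hor} J. D. Horton. Sets with no empty convex 7-gons. \emph{Canad. Math. Bull.} 26 (1983), 482--484.
\bibitem{Nic} C. M. Nicol\'as. The empty hexagon theorem. \emph{Discrete Comput. Geom.} 38 (2007), 389--397.
\bibitem{PY} Y. Peres and B. Yang. Maximal volume of convex bodies avoiding random points and lacunary dilates. arXiv:2610.09790.
\bibitem{RT} M. Reitzner and D. Temesvari. Stars of empty simplices. arXiv:1808.08734.
\bibitem{Saks} S. Saks. \emph{Theory of the Integral}. Second edition, 1937.
\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.
\bibitem{Schu} C. Sch\"utt. Random polytopes and affine surface area. \emph{Math. Nachr.} 170 (1994), 227--249.
\bibitem{Val} P. Valtr. On the minimum number of empty polygons in planar point sets. \emph{Studia Sci. Math. Hungar.} 30 (1995), 155--163.
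\end{thebibliography}

\end{document}
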